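\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Analytic hypoellipticity with drift]{Analytic Hypoellipticity for
Grushin Type Operators in the Plane with an Arbitrary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\sum X_i^2+X_0+V$ be a H\"ormander operator in two variables, with
analytic coefficients, whose characteristic set is a single symplectic
Poisson--Treves stratum. We give a necessary and sufficient condition for $P$
to be analytic hypoelliptic, with no restriction on the real vector field
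$X_0$. When the Levi condition fails, the answer depends on the zeros of the
leading coefficient of $X_0$: a zero is allowed exactly when it is simple and
attracting and the coefficient multiplies an even power of the degenerate
variable. We also determine when the hyperfunction solutions are smooth, and
when they are analytic.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines which drifts preserve the analytic hypoellipticity of a
Grushin type sum of squares in the plane. An operator $P$ is called analytic
hypoelliptic near a point if, on all open subsets of some neighborhood of that
point, a distribution $u$ is analytic whenever $Pu$ is.

We work near the origin of $\R^2_{x,t}$ with
\begin{equation}\label{P}
P=X_1^2+\dots+X_N^2+X_0+V,
\end{equation}
where the $X_i$ are real vector fields with analytic coefficients and $V$ is a
complex valued analytic function. We assume that, for some integer $k\ge1$,
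\begin{equation}\label{H}
C^{-1}(\xi^2+x^{2k}\tau^2)\le\sum_{i=1}^N X_i(x,t,\xi,\tau)^2
\le C(\xi^2+x^{2k}\tau^2),
\end{equation}
where $X_i(x,t,\xi,\tau)=(X_ix)\xi+(X_it)\tau$. This is the coordinate form of
the condition that the characteristic set be a single symplectic stratum in
the sense of Treves \cite{Tr2}. By H\"ormander's theorem \cite{Ho1}, $P$ is
$C^\infty$ hypoelliptic for every $X_0$.

For $k=1$ the operator is also analytic hypoelliptic for every $X_0$, by the
work of Tartakoff \cite{Ta}, Treves \cite{Tr1} and M\'etivier \cite{Me}. For
$k\ge2$ the positive results go back to Grushin \cite{Gr} and \=Okaji
\cite{Ok}; see also Cordaro and Hanges \cite{CH1}. They cover the sum of
squares itself and lower order terms obeying a Levi condition, which here says
that $x^{k-1}$ divides $X_0t$. Albano, Bove and Tartakoff \cite{ABT} studied
first order terms causing an additional loss of derivatives, for principal
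symbols vanishing exactly to second order. Bove and Chinni \cite{BC} proved
stability results for perturbations of order less than the subelliptic gain.
In our case that gain is $2/(k+1)$, so a general drift lies outside their
scope. We know of no earlier criterion in the absence of the Levi condition.

Let $j$ be the largest integer in $\{0,\dots,k-1\}$ such that $x^j$ divides
the function $X_0t$, and put
\[
\beta(t)=\bigl(x^{-j}X_0t\bigr)\big|_{x=0}.
\]
The Levi condition is $j=k-1$. If it fails, $\beta$ does not vanish
identically. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{H}. Then $P$ is analytic hypoelliptic near the origin if and
only if one of the following holds:
\begin{itemize}
\item[(a)] $j=k-1$;
\item[(b)] $\beta(0)\ne0$;
\item[(c)] $j$ is even, $\beta(0)=0$ and $\beta'(0)<0$.
\end{itemize}
In all other cases there is a smooth function $u$, not analytic at the origin,
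such that $Pu$ is analytic near the origin.
\end{theorem}

For example, $\partial_x^2+x^6\partial_t^2+b\,\partial_t$ is analytic
hypoelliptic for $b=1$, $x$, $-t$, $x^2t$, and is not for $b=t$, $\pm t^2$,
$-t^3$, $\pm xt$. Case (a) is the known one; our proof includes it at no extra
cost. We do not treat operators with more than one stratum, for which see
\cite{Chr}, \cite{BM} when there is no drift.

For the necessity we continue a supposedly analytic solution along planes in
$\C^2$ obtained by rotating $t$ through an angle $\theta$ and $x$ through
$\theta/(k+1)$. Compensating a deformation of the characteristic variable by a
dilation of the degenerate one is, in infinitesimal form, the device used by
Derridj and Tartakoff \cite{DT} and by Bove and Tartakoff \cite{BT} to localize
high derivatives. The continuation is a sweeping argument of the kind
associated with Zerner's theorem \cite{Ze}. Uniform radii of convergence are
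obtained by the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}.

The last section gives the corresponding criteria for hyperfunction solutions,
whose regularity for H\"ormander operators was studied by Cordaro and Hanges
\cite{CH2}. These criteria differ from that of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th1}: Preliminary results}

By \eqref{H}, $x^k$ divides $X_it$ for $i\ge1$, and the sum in \eqref{H} equals
\[
A\bigl[(\xi+x^kh\tau)^2+x^{2k}g\tau^2\bigr]
\]
with $A,g,h$ analytic and $A,g>0$. Replace $t$ by the first integral of
$\partial_x+x^kh\partial_t$ which equals $t$ on $x=0$; it is $t+O(x^{k+1})$.
A further increasing change of $t$, fixing $0$, gives $g(0,t)=1$. The
coefficient of $\partial_t$ in $P$ is $X_0t+\sum_{i\ge1} X_i^2t$, and the last
sum is divisible by $x^{k-1}$. After division by $A$ the operator thus becomes
\begin{equation}\label{L}
L=\partial_x^2+x^{2k}g\,\partial_t^2+x^jb\,\partial_t+a\,\partial_x+V,
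\qquad g(0,t)=1,
\end{equation}
with $g,b,a$ real and a new $V$. If $j\le k-2$, these operations only
reparametrize $\beta$ and multiply it by a positive function. Conditions
(a)--(c) are therefore unchanged, and from now on $\beta(t)=b(0,t)$. The
transpose ${}^tL$ has the same form, with $-\beta$ in place of $\beta$. We set
\[
q=j+2,\qquad \nu=1-\frac{q}{k+1},
\]
so that $0<\nu<1$ when $j\le k-2$.

Let $R=[-\delta,\delta]^2$ and $\Omega=(-2\delta,2\delta)^2$. We take
$\delta<1/4$ so small that the coefficients are holomorphic and bounded, with
$\re g>0$, for complex $|x|,|t|<4\delta$. Integration by parts gives
$\|\partial_xv\|^2\le-\re\langle Lv,v\rangle+C\|v\|^2$, where $\|\cdot\|$ is
the $L^2$ norm. For small $\delta$, Poincar\'e's inequality then yields
\begin{equation}\label{L2}
\|v\|\le C\|Lv\|,\qquad \|v\|\le C\|{}^tLv\|,\qquad v\in C_0^\infty(\Omega).
\end{equation}
Hence both $L$ and ${}^tL$ have bounded right inverses on $L^2(\Omega)$.

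\subsection{Plan of the argument}

Where $\beta\neq0$, each term of $Lv$ is controlled by $Lv$, and this gives
analyticity. In case (c) the remaining point is handled by the sign of the
commutator of the drift with $\partial_t^n$.

In the other cases we choose an analytic right hand side with a singularity at
a complex point $(0,t_0)$ where $i\beta(t_0)<0$. An analytic solution could be
continued up to that point along planes of almost every small slope $\theta$.
On each such plane its leading singularity is determined by a model equation.
The answers for $\theta>0$ and $\theta<0$ turn out to be different.

\subsection{The rotated planes and the a priori estimate}

For small real $\theta,c$ put
\[
w=e^{i\theta/(k+1)},\qquad
\pi_{\theta,c}(y,s)=\bigl(wy,\ e^{i\theta}(s+ic)\bigr),\qquad (y,s)\in\R^2 .
\]
For holomorphic $u$ we have
$w^2(Lu)\circ\pi_{\theta,c}=Q(u\circ\pi_{\theta,c})$, where
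\begin{equation}\label{Q}
Q=Q_{\theta,c}=\partial_y^2+y^{2k}g\,\partial_s^2
+e^{-i\nu\theta}y^jb\,\partial_s+wa\,\partial_y+w^2V
\end{equation}
and the coefficients are evaluated at $\pi_{\theta,c}(y,s)$. This operator is
elliptic for $y\ne0$. To a point $(0,s)$ we attach the number
\[
\lambda=e^{-i\nu\theta}\beta\bigl(e^{i\theta}(s+ic)\bigr).
\]
We call $p=(y,s)$ \emph{regular} for $(\theta,c)$ if $y\ne0$, or if $y=0$ and
\begin{equation}\label{reg}
\re\lambda\ne0\qquad\text{or}\qquad(j=k-1\text{ and }\lambda=0).
\end{equation}

\begin{lemma}\label{ode}
Let $\lambda$ satisfy \eqref{reg} and let $\alpha=\pm i\lambda$. Let
$0\le\eps\le1$, with $\eps=1$ if $\lambda=0$, and put
$H=-\partial_z^2+\eps^2z^{2k}+\alpha z^j$. Then, uniformly in $\eps$,
\[
\|h''\|+\|(1+\eps^2z^{2k}+|z|^j)h\|\le C\|Hh\|,\qquad h\in C_0^\infty(\R).
\]
Moreover $H$ is injective on the space where the left side is finite.
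\end{lemma}

\begin{proof}
If $h$ is in that space and $Hh=0$, then
\[
\|h'\|^2+\eps^2\|z^kh\|^2+\alpha\int z^j|h|^2\,dz=0 .
\]
Since $\alpha$ is nonreal or zero, the last term vanishes, and so $h=0$.

Put $\mu=\eps^2z^{2k}+(1+z^2)^{j/2}$ and
$\kappa=1-iM(\im\alpha)z^j(1+z^2)^{-j/2}$. For a large constant $M$,
\[
\re\kappa=1,\qquad
\re\bigl(\kappa(\eps^2z^{2k}+\alpha z^j)\bigr)\ge C^{-1}\mu-C,\qquad
|(\kappa\mu)'|\le C\mu .
\]
Integrating by parts, we find
\[
\re\int\kappa\mu\,(Hh)\,\bar h
\ge\int\mu\bigl(|h'|^2-C|h'||h|+(C^{-1}\mu-C)|h|^2\bigr).
\]
Therefore $\|\mu h\|\le C(\|Hh\|+\|h\|)$, and the equation gives the same
bound for $\|h''\|$.

It remains to show $\|h\|\le C\|Hh\|$. If $j=0$ and $\lambda\ne0$, take the
imaginary part of $\langle Hh,h\rangle$. Otherwise $\mu\to\infty$ as
$|z|\to\infty$, uniformly in $\eps$. A sequence $(\eps_n,h_n)$ with
$\|h_n\|=1$ and $Hh_n\to0$ would then have a subsequence with
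$\eps_n\to\eps$ and $h_n\to h$ in $L^2$. The limit would contradict
injectivity.
\end{proof}

Write
\[
\|v\|_*=\|\partial_y^2v\|+\|y^{2k}\partial_s^2v\|+\|y^j\partial_sv\|.
\]

\begin{proposition}\label{est}
Let $p=(0,s_0)$ be regular for $(\theta_1,c_1)$. There is an open square $U$
centered at $p$ such that, for $(\theta,c)$ near $(\theta_1,c_1)$ and $n\ge0$,
\begin{equation}\label{max}
\|\partial_s^nv\|_*\le C_n\sum_{i\le n}\|\partial_s^iQv\|,
\qquad v\in C_0^\infty(U).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q^0=\partial_y^2+y^{2k}\partial_s^2+\lambda y^j\partial_s$, and take the
Fourier transform in $s$, with dual variable $\tau$. For $|\tau|\ge1$ the
substitution $z=|\tau|^{1/q}y$ turns $-Q^0$ into $|\tau|^{2/q}H$, with
$\eps=|\tau|^{1-(k+1)/q}$. For $|\tau|\le1$ the potential is bounded on
$|y|\le1$. Lemma \ref{ode} gives $\|v\|_*\le C(\|Q^0v\|+\|v\|)$.

If $U$ has side $d$, then $\|v\|+\|\partial_yv\|\le Cd\|v\|_*$. Also
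$g(0,t)=1$ for complex $t$. So $\|v\|$ and $\|(Q-Q^0)v\|$ can be absorbed when
$d$ is small and $(\theta,c)$ is near $(\theta_1,c_1)$. This proves the case
$n=0$. The others follow by induction, because
$\|[Q,\partial_s^n]v\|\le C_n\sum_{i<n}\|\partial_s^iv\|_*$.
\end{proof}

\subsection{The radius of convergence}

\begin{lemma}\label{rad}
Fix a point $p$, a real neighborhood $U$ of $p$ and a complex ball $\V$
centered at $p$. Let $u\in C^\infty(U)$, and suppose that $Qu$ agrees on
$U\cap\V$ with a function $f$ holomorphic in $\V$. Assume either that
\begin{itemize}
\item[(i)] $p$ is regular, or that
\item[(ii)] $\|\partial_s^nu\|_{L^2(U)}\le C_u\,n!\,r_1^{-n}$ for all $n$,
with a fixed $r_1>0$.
\end{itemize}
Then $u$ extends holomorphically to a complex ball of radius $r>0$ about $p$.
The number $r$ is independent of $u$ and $f$ and locally uniform in
$(\theta,c)$.
\end{lemma}

\begin{proof}
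Suppose first that $p=(0,s_0)$ is regular. Shrink $U$ so that $U\Subset\V$ and
\eqref{max} holds, and let $\mathcal H$ be the completion of $C_0^\infty(U)$
in $\|\cdot\|_*$. Then $Q:\mathcal H\to L^2$ has a bounded left inverse $G$.
Choose real $\varphi,\chi\in C_0^\infty(U)$, with
$\varphi=\varphi_1(y)\varphi_2(s)$, $\varphi=1$ near $p$, and $\chi=1$ near
$\supp\varphi$.

For small real $z$ let $T_zv(y,s)=v(y,s+z\varphi(y,s))$. The operator
$Q_z=T_zQT_z^{-1}$ is obtained by evaluating the coefficients at
$(y,s+z\varphi)$ and substituting
\[
\partial_s\mapsto\frac{1}{1+z\varphi_s}\,\partial_s,\qquad
\partial_y\mapsto\partial_y-\frac{z\varphi_y}{1+z\varphi_s}\,\partial_s .
\]
The function $\varphi_y$ vanishes near $y=0$, and away from $y=0$ the norm
$\|\cdot\|_*$ controls the $H^2$ norm. Thus $Q_z:\mathcal H\to L^2$ extends
holomorphically to small complex $z$, with $\|Q_z-Q\|\le C|z|$. For real $z$,
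\[
Q_zT_z(\chi u)=f_z:=\chi\,f(y,s+z\varphi)+[Q,\chi]u,
\]
and consequently
\[
T_z(\chi u)=\bigl(1+G(Q_z-Q)\bigr)^{-1}Gf_z .
\]
The right side is holomorphic in a disc independent of $u$ and $f$. Cauchy's
inequalities give (ii) on a neighborhood of $p$ where $\varphi=1$.

The same argument applies to an elliptic operator with analytic coefficients
in any number of variables, with the $H^2$ norm in place of $\|\cdot\|_*$ and
a vector parameter $z$. It then bounds all derivatives, and gives the
classical fact that solutions of elliptic equations have a uniform radius of
convergence. This settles (i) when $y\ne0$.

Finally assume (ii). The function
$\tilde u(y,s,\sigma)=\sum_n(i\sigma)^n\partial_s^nu/n!$ is defined for
$|\sigma|<r_1$, and $(\partial_s^2+\partial_\sigma^2)\tilde u=0$. In a fixed
neighborhood of $(p,0)$ it therefore solves
\[
\bigl(Q(y,s+i\sigma,\partial_y,\partial_s)+\partial_s^2+\partial_\sigma^2\bigr)
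\tilde u=f(y,s+i\sigma).
\]
This equation is elliptic, since $\re g>0$. Apply the preceding paragraph and
restrict to $\sigma=0$.
\end{proof}

\subsection{Continuation along the planes}

In this subsection $j\le k-2$ and
\[
\beta(t)=\gamma t^\ell(1+O(t)),\qquad \gamma\ne0,\quad \ell\ge1 .
\]
We take $\delta$ so small that, for complex $0<|t|\le2\delta$, we have
$\beta(t)\ne0$ and
\begin{equation}\label{small}
\Bigl|\arg\frac{\beta(t)}{\gamma t^\ell}\Bigr|\le\frac{\pi}{12},\qquad
\Bigl|\frac{t\beta'(t)}{\beta(t)}-\ell\Bigr|<\ell\sin\frac{\pi}{4\ell}.
\end{equation}

Let $u$ be analytic in $\Omega$. Join $(0,0)$ to $(\theta,0)$ and then to
$(\theta,c)$ by segments. We say that $u$ \emph{continues to} $(\theta,c)$ if,
for every $p\in R$, the germ of $u$ at $p$ continues analytically along the
corresponding path $\pi_{\theta',c'}(p)$ in $\C^2$. By the monodromy theorem
the germs then depend continuously on $p$ and on the parameter of the path. In
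particular they define an analytic function $u\circ\pi_{\theta,c}$ on $R$. By
compactness, the continuation can always be pushed slightly further.

\begin{proposition}\label{cont}
Let $\mathcal U$ be a complex neighborhood of $\partial R$. The following holds
for all sufficiently small $\theta_0,c_0>0$, depending on $\mathcal U$ but not
on $u$ or $f$. Let $0<d(\theta)\le c_0$ for $|\theta|\le\theta_0$. Let $u$ be
analytic in $\Omega$, and suppose that $f=Lu$ is holomorphic in an open set
containing $\mathcal U$ and all the sets
\[
\pi_{\theta,c}(R),\qquad |\theta|\le\theta_0,\quad 0\le c<d(\theta).
\]
Then, for all but at most $\ell$ values of $\theta\in[-\theta_0,\theta_0]$,
the function $u$ continues to $(\theta,c)$ for every $c\in[0,d(\theta))$. The
germ so obtained at a point $(0,t)$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
The points of $\partial R$ are regular for $(0,0)$. By Lemma \ref{rad}, $u$
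extends to the complex $r$-neighborhood of $\partial R$, with $r$ independent
of $u$ and $f$. We require
\[
\theta_0\le\frac{\pi}{12\ell},\qquad c_0<\delta\sin\frac{\pi}{4\ell},
\]
and also that $|\pi_{\theta,c}(p)-p|<r/2$ on $R$ for $|\theta|\le\theta_0$,
$|c|\le c_0$.

Suppose $u$ continues to all parameters preceding $(\theta,c)$ on its path,
where $c<d(\theta)$. For $p\in\partial R$ the germ continues to the end of the
path, by the choice just made. It does so also for an interior $p$ which is
regular for $(\theta,c)$, because Lemma \ref{rad} bounds its radius of
convergence from below. Thus only nonregular points can stop the continuation.

Let $(0,s)$ be nonregular, with $t=e^{i\theta}(s+ic)\ne0$ and
$\arg t\in[\theta,\pi+\theta]$. Put
\[
\Theta(t)=\ell\arg t+\arg\frac{\beta(t)}{\gamma t^\ell}.
\]
The condition $\re\lambda=0$ reads
\begin{equation}\label{char}
\Theta(t)=\bigl(n-\tfrac12\bigr)\pi+\nu\theta
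\end{equation}
for an integer $n$. By \eqref{small},
$|\ell\arg t-(n-\frac12)\pi|\le\pi/6$. Hence $1\le n\le\ell$, and $t$ belongs
to the convex set
\[
\Sigma=\Bigl\{0<|t|<\delta,\ \ \frac{\pi}{3\ell}\le\arg t\le
\pi-\frac{\pi}{3\ell}\Bigr\};
\]
the bound on $|t|$ comes from $c=|t|\sin(\arg t-\theta)$. In particular $c>0$.
So for $c=0$ the only nonregular point is the origin, whose path is constant,
and $u$ continues to $(\theta,0)$ for every $\theta$.

Let $c(\theta)\in(0,d(\theta)]$ be the supremum of the $c<d(\theta)$ such that
$u$ continues to $(\theta,c)$, and put
\[
D_\theta=\{e^{i\theta}(s+ic):\ |s|\le\delta,\ 0\le c<c(\theta)\}.
\]
We have a continuous family of germs on $\{0\}\times D_\theta$. The families
belonging to $\theta$ and $\theta'$ agree at $t=0$, and hence on the convex set
$D_\theta\cap D_{\theta'}$. This proves the last assertion.

Call $\theta$ exceptional if $c(\theta)<d(\theta)$. The continuation then fails
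at some $(0,t_\theta)$, where $t_\theta\in\Sigma$ satisfies \eqref{char} and
$\im(e^{-i\theta}t_\theta)=c(\theta)$. By the agreement of germs, $t_\theta$ is
not interior to any $D_{\theta'}$. As $t_\theta\in\Sigma$, this means
\begin{equation}\label{above}
\im(e^{-i\theta'}t_\theta)\ge c(\theta'),\qquad |\theta'|\le\theta_0 .
\end{equation}

Suppose $\theta_1<\theta_2$ are exceptional with the same $n$ in \eqref{char},
and let $\Delta=t_{\theta_2}-t_{\theta_1}$. By \eqref{above},
\[
\im(e^{-i\theta_1}\Delta)\ge0\ge\im(e^{-i\theta_2}\Delta).
\]
So $\Delta=0$ or $\theta_1\le\arg\Delta\le\theta_2$. For $t\in\Sigma$ it
follows that $\im(\Delta/t)\le-|\Delta/t|\sin(\pi/4\ell)$. By \eqref{small},
the derivative of $\Theta$ in the direction $\Delta$ satisfies
\[
\im\Bigl(\frac{\Delta}{t}\cdot\frac{t\beta'(t)}{\beta(t)}\Bigr)\le0 .
\]
Therefore $\Theta(t_{\theta_2})\le\Theta(t_{\theta_1})$. This contradicts
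\eqref{char}, since $\nu>0$. Each of the $\ell$ values of $n$ thus accounts for
at most one exceptional $\theta$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Sufficiency}

Let $Lu=f$ be analytic. Then $u$ is smooth by \cite{Ho1}, and Lemma \ref{rad}
with $\theta=c=0$ shows that $u$ is analytic at every regular point. In cases
(a) and (b) all points near the origin are regular. In case (c) all of them
are, except perhaps the origin itself, which we now consider.

Write the second term of \eqref{L} as $\partial_tx^{2k}g\,\partial_t$. This
changes $b$ but not $\beta$. Shrink $R$ so that $u$ is defined near $R$ and
$\partial_tb<0$ on $R$. Put $u_n=\partial_t^nu$ and
\[
E_n^2=\|u_n\|^2+\|\partial_xu_n\|^2+\|x^ku_{n+1}\|^2+n\|x^{j/2}u_n\|^2,
\]
with norms in $L^2(R)$. For every $\eps>0$ we have
$\|h\|^2\le\eps\|\partial_xh\|^2+C_\eps\|x^{j/2}h\|^2$. Hence
$\|u_n\|=o(E_n)$ as $n\to\infty$.

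Apply $\partial_t^n$ to the equation, multiply by $-\bar u_n$, integrate by
parts over $R$ and take real parts. The boundary terms are bounded by
$(C^{n+1}n!)^2$, because $u$ is analytic near $\partial R$. In Leibniz' formula,
the second order terms with undifferentiated coefficients, together with the
drift terms in which $b$ is differentiated at most once, contribute
\[
\|\partial_xu_n\|^2+\int_R x^{2k}g\,|u_{n+1}|^2
-\Bigl(n-\frac12\Bigr)\int_R x^j\,\partial_tb\,|u_n|^2 .
\]
Since $j$ is even, this is at least $C^{-1}E_n^2$ for large $n$. The terms in
which $a$ and $V$ are undifferentiated are $O(\|u_n\|E_n)$, and are absorbed.

The terms with $i\ge1$ derivatives on $g$, $a$ or $V$ are bounded by
\begin{equation}\label{leib}
C^i\frac{n!}{(n-i)!}\,E_{n-i}E_n .
\end{equation}
The term with $i+1$ derivatives on $b$, where $1\le i\le n-1$, is at most
\[
C^{i+1}\frac{n!}{(n-i-1)!}\,\|x^{j/2}u_{n-i}\|\,\|x^{j/2}u_n\| .
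\]
As $n-i\le\sqrt{n(n-i)}$, it too satisfies \eqref{leib}, with a larger $C$.
We conclude that, for large $n$,
\[
\frac{E_n}{n!}\le C^{n+1}+\sum_{i=1}^nC^i\frac{E_{n-i}}{(n-i)!}.
\]
By induction $E_n\le M^{n+1}n!$ for some $M$. Part (ii) of Lemma \ref{rad}
shows that $u$ is analytic at the origin.

\subsection{Necessity: the right hand side}

Assume that (a), (b) and (c) all fail, so that Proposition \ref{cont} applies.
If $j$ is odd, we replace $x$ by $-x$ if necessary to have $\gamma>0$. Thus
either $\gamma>0$, or $\gamma<0$ and $\ell\ge2$. Accordingly, the set where
$i\beta(t)$ is real and negative contains an arc issuing from $0$ with tangent
direction $\pi/(2\ell)$ or $3\pi/(2\ell)$. In both cases the arc enters the
upper half plane. Let $t_0\neq0$ be a point of this arc; in the end it will be
taken close to $0$.

Define
\begin{equation}\label{Phi}
\Phi(x,\zeta)=\int\tau\,\exp\bigl(-\tau\zeta-\tau^{2/q}x^2\bigr)\,d\tau,
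\end{equation}
the integral being taken from $0$ to $\infty$ along the ray
$\arg\tau=-\frac12\arg\zeta$. Let $\mathcal S$ be the set where $\zeta\ne0$,
$|\arg\zeta|\le2\pi/3$, and either $x=0$ or $|\arg x^2|\le\pi/12$. On
$\mathcal S$, both $\tau\zeta$ and $\tau^{2/q}x^2$ lie in the sector
$|\arg|\le5\pi/12$. Since $2/q\le1$, the function $\Phi$ is holomorphic in a
neighborhood of $\mathcal S$. On $\mathcal S$ it satisfies
\begin{equation}\label{Phib}
\Phi(\rho^{1/q}x,\rho\zeta)=\rho^{-2}\Phi(x,\zeta),\qquad
|\partial_\zeta^n\Phi|\le C_n(|\zeta|+|x|^q)^{-2-n}
\end{equation}
for $\rho>0$. We take
\[
f(x,t)=\Phi\bigl(x,\ i(t-t_0)+x^{2q}\bigr).
\]
This function is analytic on $\R^2$, because $\im t_0>0$. The points
$(x,it+x^{2q})$ with $(x,t)\in\partial R$ form a compact subset of
$\mathcal S$. Hence, for small $t_0$, $f$ is holomorphic in a complex
neighborhood $\mathcal U$ of $\partial R$ \emph{independent of $t_0$}. Fix the
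corresponding $\theta_0,c_0$ of Proposition \ref{cont}, and put
\[
d(\theta)=\im(e^{-i\theta}t_0).
\]
For small $t_0$ we have $0<d(\theta)<c_0$.

On $\pi_{\theta,c}(R)$ the number $e^{-i\theta}i(t-t_0)$ has real part
$d(\theta)-c$, while $e^{-i\theta}x^{2q}$ lies in the sector
$|\arg|\le\theta_0$. So for $0\le c\le d(\theta)$ we have
\begin{equation}\label{nocancel}
|i(t-t_0)+x^{2q}|\ge C^{-1}\bigl(|t-t_0|+|x|^{2q}\bigr),
\end{equation}
and $(x,i(t-t_0)+x^{2q})\in\mathcal S$ unless $(x,t)=(0,t_0)$. In particular
$f$ satisfies the hypothesis of Proposition \ref{cont}.

By \eqref{L2} and \cite{Ho1} there is $u\in C^\infty(\Omega)$ with $Lu=f$. It
is analytic away from the origin, by Lemma \ref{rad}. Suppose that it is
analytic at the origin too. We shall show that this is impossible when $t_0$
is small.

\subsection{The singularity at $(0,t_0)$}

Fix a nonexceptional $\theta$ with $\theta_0/2\le|\theta|\le\theta_0$. For
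small $\rho>0$ the continuation of $u$ defines, near $(y,s)=(0,0)$,
\[
u_\rho(y,s)=u(wy,\ t_0-i\rho+e^{i\theta}s).
\]
Up to a real translation in $s$, this is $u\circ\pi_{\theta,c}$ with
$c=d(\theta)-\rho\cos\theta$. Denote by $Q_\rho$ and $f_\rho$ the operator
\eqref{Q} and the function $f$ in these coordinates. For $\rho=0$ the origin is
a regular point, because there
\begin{equation}\label{alpha}
\alpha:=i\lambda=-|\beta(t_0)|\,e^{-i\nu\theta}\notin\R .
\end{equation}

Choose a cutoff $\chi$, equal to $1$ near the origin and supported in a square
of regular points on which \eqref{max} holds. Put $v_\rho=\chi u_\rho$, so that
\[
Q_\rho v_\rho=w^2\chi f_\rho+[Q_\rho,\chi]u_\rho .
\]
The last term stays bounded in $C^\infty$ as $\rho\to0$. Indeed, by Lemma
\ref{rad} the $u_\rho$ extend to a fixed complex ball about each point of
$\supp\nabla\chi$, and there they are small complex translates of one another.
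From \eqref{Phib}, \eqref{nocancel} and \eqref{max} we get
\begin{equation}\label{vb}
\|\partial_s^nv_\rho\|_*\le C_n\,\rho^{-2-n}\rho^{(1+1/q)/2}.
\end{equation}

Now rescale:
\[
W_\rho(Y,S)=\rho^{3-2/q}\,(\partial_sv_\rho)(\rho^{1/q}Y,\rho S).
\]
By \eqref{vb}, the functions $\partial_Y^2\partial_S^nW_\rho$ and
$Y^j\partial_S^nW_\rho$ are bounded in $L^2(\R^2)$ for each $n$. Since
$\|h\|\le C(\|h''\|+\|Y^jh\|)$ on the line, $W_\rho$ is bounded in
$H^2(\R^2)$. Every sequence $\rho\to0$ has therefore a subsequence along which
$W_\rho$ converges, weakly in $H^2$ and locally uniformly, to some $W$ with
$Y^jW\in L^2$.

To find the equation for $W$, multiply the identity
\[
Q_\rho\partial_sv_\rho=\partial_sQ_\rho v_\rho-[\partial_s,Q_\rho]v_\rho
\]
by $\rho^3$ and pass to the variables $Y,S$. The commutator term is $O(\rho)$
in $L^2$, by \eqref{vb} with $n=0$. On the left, the terms containing $g$, $a$
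and $V$ acquire the factors $\rho^{2(k+1)/q-2}$, $\rho^{1/q}$ and
$\rho^{2/q}$. All three tend to zero, as $q<k+1$. Hence
\begin{equation}\label{model}
(\partial_Y^2+\lambda Y^j\partial_S)W=w^2\partial_SF,\qquad
F(Y,S)=\Phi(wY,1+ie^{i\theta}S).
\end{equation}

Put $\eta=we^{-i\theta/q}=e^{-i\nu\theta/q}$. Moving the ray in \eqref{Phi} to
$\tau=e^{-i\theta}r$ gives
\[
F(Y,S)=e^{-2i\theta}\int_0^\infty r\,e^{-e^{-i\theta}r}\,
e^{-\eta^2r^{2/q}Y^2}\,e^{-irS}\,dr .
\]
Write $W=\int_\R\widehat W(Y,r)e^{-irS}dr$. For almost every $r<0$, the
injectivity in Lemma \ref{ode} gives $\widehat W(\cdot,r)=0$. For $r>0$ the
substitution $z=r^{1/q}Y$ turns the operator in \eqref{model} into
$-r^{2/q}(-\partial_z^2+\alpha z^j)$.

Let $K$ be the exponentially decaying solution of
$(-\partial_z^2+\alpha z^j)K=\delta_0$, which is written down in \eqref{K}
below, and put
\[
J(\theta)=\eta^2\int_\R K(z)\,e^{-\eta^2z^2}\,dz .
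\]
Green's formula gives, for almost every $r>0$,
\[
\widehat W(0,r)=i\,w^2e^{-2i\theta}\eta^{-2}J(\theta)\,
r^{2-2/q}e^{-e^{-i\theta}r}.
\]
Integrating in $r$, we obtain
$W(0,0)=ie^{i\theta}\,\Gamma(3-2/q)\,J(\theta)$. This value is the same for
every subsequence. Consequently
\begin{equation}\label{lim}
\lim_{\rho\to0^+}\rho^{3-2/q}\,\partial_tu(0,t_0-i\rho)
=i\,\Gamma(3-2/q)\,J(\theta).
\end{equation}

\subsection{The dependence on the slope}

By Proposition \ref{cont} the left side of \eqref{lim} does not depend on
$\theta$, and each of the intervals $\pm[\theta_0/2,\theta_0]$ contains
nonexceptional slopes. It remains to show that, for small $t_0$, the values of
$J$ on these two intervals are different.

Let $\psi$ be the solution of $\psi''=z^j\psi$ which decays on the positive
axis and has $\psi(0)=1$. It is a multiple of
$z^{1/2}K_{1/q}(2z^{q/2}/q)$, with $K_{1/q}$ the modified Bessel function.
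Thus $\psi$ is entire and decays exponentially in closed subsectors of
$|\arg z|<\pi/q$, and $m=-\psi'(0)>0$. With the principal roots
$\alpha_1=\alpha^{1/q}$ and $\alpha_2=((-1)^j\alpha)^{1/q}$, we have
\begin{equation}\label{K}
K(z)=\frac{1}{m(\alpha_1+\alpha_2)}
\begin{cases}\psi(\alpha_1z),&z\ge0,\\ \psi(-\alpha_2z),&z\le0.\end{cases}
\end{equation}
For $\pm\theta>0$, the principal argument of the number \eqref{alpha} is
$\pm\pi-\nu\theta$, and that of $-\alpha$ is $-\nu\theta$. Therefore
\[
\alpha_1+\alpha_2=|\beta(t_0)|^{1/q}\,\eta\,\sigma_\pm,\qquad
\sigma_\pm=\begin{cases}2e^{\pm i\pi/q},&j\text{ even},\\
1+e^{\pm i\pi/q},&j\text{ odd}.\end{cases}
\]

Let $t_0\to0$ along the arc, recalling that $\theta_0$ is fixed. Then
$\alpha_1$ and $\alpha_2$ tend to zero within a fixed closed subsector of
$|\arg z|<\pi/q$. By dominated convergence and
$\int_\R e^{-\eta^2z^2}dz=\sqrt\pi/\eta$,
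\[
m\,|\beta(t_0)|^{1/q}J(\theta)\longrightarrow\frac{\sqrt\pi}{\sigma_\pm},
\]
uniformly for $\pm\theta\in[\theta_0/2,\theta_0]$. Since $q\ge2$, we have
$\sigma_+\ne\sigma_-$. For small $t_0$ this contradicts \eqref{lim}. So $u$ is
not analytic at the origin, and Theorem \ref{th1} is proved. \qed

\section{The case of hyperfunction solutions}

We represent a hyperfunction on a bounded open set $\omega$ by an analytic
functional carried by $\bar\omega$, modulo those carried by $\partial\omega$;
see \cite[Chapter IX]{Ho2}. Write $T={}^tL$. The first statement below goes
back to Cordaro and Hanges \cite{CH2}; we include the argument.

\begin{proposition}\label{dual1}
If $T$ is analytic hypoelliptic in $\Omega$, then a hyperfunction $u$ on an
open subset of $\Omega$ is smooth whenever $Lu$ is.
\end{proposition}

\begin{proof}
The statement is local. After subtracting a smooth solution we may assume
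$Lu=0$ in a disc $\omega\Subset\Omega$. Let $v$, carried by $\bar\omega$,
represent $u$. Then $\mu=Lv$ is carried by $\partial\omega$. Let $G$ be a
bounded right inverse of $T$ on $L^2(\Omega)$. For entire $\phi$ the function
$G\phi$ is analytic in $\Omega$, so that $v(\phi)=v(TG\phi)=\mu(G\phi)$.

Fix $\omega'\Subset\omega$ and a thin complex neighborhood $\mathcal W$ of
$\partial\omega$. Let $\mathcal E$ be the Banach space of those
$h\in L^2(\Omega)$ which agree on $\mathcal W\cap\R^2$ with a bounded
holomorphic function on $\mathcal W$. For $M\in\mathbb N$, consider the set of
$h\in\mathcal E$ such that $|\partial^IGh|\le M^{|I|+1}I!$, for all
multi-indices $I$, within distance $1/M$ of $\partial\omega$. These sets are
closed, convex and symmetric, and they cover $\mathcal E$. By Baire's theorem,
$h\mapsto\mu(Gh)$ is continuous on $\mathcal E$.

On $L^2(\omega')\subset\mathcal E$ this functional is given by a function
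$u_1\in L^2(\omega')$. For entire $\phi$,
\[
\Bigl|v(\phi)-\int_{\omega'}u_1\phi\Bigr|
=\bigl|\mu\bigl(G(1_{\Omega\setminus\omega'}\phi)\bigr)\bigr|
\le C_{\mathcal W}\sup_{\mathcal W\cup(\Omega\setminus\omega')}|\phi| .
\]
As $\mathcal W$ is arbitrarily thin, $v-u_1$ is carried by
$\bar\Omega\setminus\omega'$. Thus $u=u_1$ in $\omega'$, and $u$ is smooth
there by \cite{Ho1}.
\end{proof}

For our operators the converse holds as well. It rests on Proposition
\ref{cont}.

\begin{proposition}\label{dual2}
If $T$ is not analytic hypoelliptic near the origin, then $Lv=0$ has a
hyperfunction solution near the origin which is not a distribution in any
neighborhood of it.
\end{proposition}

\begin{proof}
By Theorem \ref{th1}, $j\le k-2$ and $\beta(0)=0$, and $T$ is analytic
hypoelliptic in $\Omega\setminus\{0\}$. Let $\V_n\subset\C^2$ be the ball of
radius $\delta/(n+1)$ about $0$. Let $\F_n$ be the Banach space of
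$h\in H^{-n}(\R^2)$ supported in $R$ which agree on $\V_n\cap\R^2$ with a
bounded holomorphic function on $\V_n$. The inclusions $\F_n\to\F_{n+1}$ are
compact. In the inductive limit $\F$ of such a sequence, a subspace is closed
if its intersection with every $\F_n$ is closed in $\F_n$; this is a theorem of
Sebasti\~ao e Silva, see \cite{Ko}.

We claim that for each $n$ there is $n'$ such that
\begin{equation}\label{unif}
u\in\F,\quad Tu\in\F_n\quad\Longrightarrow\quad u\in\F_{n'} .
\end{equation}
Such a $u$ is in $H^{-n}$, by subellipticity \cite{Ho1}, and is analytic on
$\V_n\cap\R^2$. Apply Proposition \ref{cont} to $T$, on a small square
depending only on $n$, with $d(\theta)=c_0$. Apply it again after the
reflection $t\mapsto-t$. For some $\theta$, the function $u$ then continues to
$(\theta,c)$ for all $|c|<c_0$. So $u\circ\pi_{\theta,0}$ satisfies hypothesis
(ii) of Lemma \ref{rad} at the origin, with $U$ and $r_1$ independent of $u$.
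That lemma gives \eqref{unif}.

By \eqref{unif}, the Banach space $\{u\in\F_i:Tu\in\F_n\}$ has the same
elements for $i=n'$ and $i=n'+1$. The open mapping theorem gives, on this
space,
\[
\|u\|_{\F_{n'}}\le C\bigl(\|Tu\|_{\F_n}+\|u\|_{\F_{n'+1}}\bigr).
\]
Since $\F_{n'}\to\F_{n'+1}$ is compact, $T\F\cap\F_n$ is closed in $\F_n$.
Hence $T\F$ is closed in $\F$.

Theorem \ref{th1} and a cutoff provide a smooth $u_0$, supported in the
interior of $R$ and not analytic at $0$, with $f_0=Tu_0\in\F$. If $f_0=Tu$ with
$u\in\F$, then $u=u_0$ by hypoellipticity and \eqref{L2}, which is absurd. By
the Hahn--Banach theorem there is $\Lambda\in\F'$ which vanishes on $T\F$ and
has $\Lambda(f_0)=1$. On test functions supported in $R\setminus\{0\}$,
$\Lambda$ acts as a distribution $\Lambda_0$.

Choose a cutoff $\chi$ supported in the interior of $R$ and equal to $1$ on an
open set $\omega\supset\supp u_0$. Put $v(\phi)=\Lambda(\chi\phi)$ for entire
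$\phi$. Since $\Lambda$ is continuous on every $\F_n$, this is an analytic
functional carried by $\supp\chi$. If $\chi_1\in C_0^\infty(\omega)$ equals $1$
near $0$, then in the same way
\begin{equation}\label{chi1}
v(\phi)-\langle\Lambda_0,(\chi-\chi_1)\phi\rangle=\Lambda(\chi_1\phi)
\end{equation}
is carried by $\supp\chi_1$. So $v=\chi\Lambda_0$ away from the origin.
Moreover
\[
(Lv)(\phi)=\Lambda(\chi T\phi)=-\langle\Lambda_0,[T,\chi]\phi\rangle,
\]
and therefore $Lv=0$ in $\omega$.

Suppose $v$ were a distribution near $0$, hence everywhere. Then \eqref{chi1}
would give $\Lambda(\chi_1\phi)=\langle v,\chi_1\phi\rangle$. Take
$\supp\chi_1$ small and let $\phi$ run through the Taylor polynomials of $f_0$.
In the limit, $\Lambda(\chi_1f_0)=\langle v,\chi_1f_0\rangle$. The same
equality holds for $(1-\chi_1)f_0$, which vanishes near $0$. Thus
\[
1=\Lambda(f_0)=\langle v,Tu_0\rangle=\langle Lv,u_0\rangle=0,
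\]
a contradiction.
\end{proof}

Transposition replaces $\beta$ by $-\beta$. Applying Theorem \ref{th1} to $L$
and to $T$, and using the two propositions, we obtain the following.

\begin{theorem}\label{th2}
Assume \eqref{H}, and consider hyperfunctions $u$ on open subsets of a
sufficiently small neighborhood of the origin.
\begin{itemize}
\item[(i)] Smoothness of $Pu$ always implies smoothness of $u$ if and only if
$j=k-1$, or $\beta(0)\ne0$, or $j$ is even, $\beta(0)=0$ and $\beta'(0)>0$.
\item[(ii)] Analyticity of $Pu$ always implies analyticity of $u$ if and only
if $j=k-1$ or $\beta(0)\ne0$.
\end{itemize}
\end{theorem}

\end{document}
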